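\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Bas}{Bas}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cUc}{\check{\mathcal U}}
\newcommand{\Rc}{\check R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\emptyset}{\varnothing}

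\title{Polymatroidal Schur Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $k$ be a commutative ring. This article attaches a quasi-hereditary $k$-algebra to every weighted integer polymatroid, in such a way that dual polymatroids give Ringel dual algebras. This extends the main theorem of Braden and Mautner~\cite{BM}, which concerns matroids with invertible weights over a principal ideal domain. We also show that polymatroids are the exact range of the construction, and that at weight zero the simple characters are governed by Kazhdan--Lusztig polynomials of matroids.

\subsection{Background and motivation}
The matroidal Schur algebras $R_k(M)$ and $\Rc_k(M)$ of~\cite{BM} come from perverse sheaves on hypertoric varieties~\cite{BM2}. They act on a space spanned by bases of minors of $M$, and their simple modules are indexed by the coloop-free flats. The weights appear in the denominators of a bilinear form, and so must be units.

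Mautner~\cite{Mau} recently defined an extended algebra $S_k(M)$, indexed by all flats, and proved that it is quasi-hereditary. He observes that its Ringel dual is usually not $S_k(M^*)$, and he expects the independence complexes of the contractions of $M$ to be tilting modules. One would like a family which contains all of these algebras, allows arbitrary weights, and is closed under Ringel duality.

We obtain one by changing the notion of weight. To each element of the ground set we assign an exact complex with a perfect symmetric pairing on each term. An invertible weight corresponds to the smallest such complex, $k\to k$. Longer complexes allow weights to vanish, and they allow an element to occur in a basis with any multiplicity.

\subsection{Summary and outline}
Let $M$ be a polymatroid on $I$ and $W$ a \emph{weight system}, that is, a collection of complexes as above. We define algebras $R(M,W)$ and $\Rc(M,W)$ whose standard modules are indexed by a family $\cF$ of subsets of $I$. One can take all subsets, or any family which is \emph{admissible} in the sense of Section~\ref{sec:adm}. Our main result is:

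\begin{theorem}\label{thm:main}
For every commutative ring $k$, polymatroid $M$, weight system $W$ and admissible family $\cF$, the algebras $R(M,W)$ and $\Rc(M,W)$ are split quasi-hereditary and Ringel dual to each other. Their formation commutes with base change. Moreover
\[\Rc(M,W)\cong R(M^*,W^*),\]
where the right side is indexed by the complements of the members of $\cF$.
\end{theorem}

The algebras of~\cite{BM} and~\cite{Mau} are special cases. In particular we obtain the Ringel dual of $S_k(M)$, together with tilting modules of the expected shape. The theorem has a converse: the axioms behind it hold for all weight systems only if the sets playing the role of bases come from a polymatroid (Theorem~\ref{thm:converse}).

Now let $k$ be a field, and write $\Delta(F)$ and $L(F)$ for the standard and simple $R(M,W)$-modules. Section~\ref{sec:det} defines explicit scalars $D^E_F$ for $E\subsetneq F$. The semisimplicity criterion of~\cite{BM} extends as follows.

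\begin{theorem}\label{thm:link}
$L(E)$ is a composition factor of $\Delta(F)$ if and only if there is a chain $E=F_0\subsetneq\dots\subsetneq F_n=F$ in $\cF$, with $n\ge0$, such that $D^{F_{j-1}}_{F_j}=0$ for all $j$. Hence the blocks are the equivalence classes in $\cF$ generated by the pairs with $D^E_F=0$, and $R(M,W)$ is semisimple exactly when there is no such pair.
\end{theorem}

Finally we consider weight zero. For flats $E\subset F$ of a matroid with rank function $\rho$, let $P^E_F$ be the Kazhdan--Lusztig polynomial~\cite{EPW} of $M(F)/E$. Let ${}_pP^E_F$ be its characteristic $p$ analogue, due to Braden, Huh, Matherne, Proudfoot and Wang~\cite{parity}.

\begin{theorem}\label{thm:KL}
Let $M$ be a loopless matroid, $\cF$ its lattice of flats, and $W$ the weight system $W(0)$ of Example~\ref{ex:weights} over a field of characteristic $p\geq0$. The following are equivalent.
\begin{enumerate}
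\item $\ch L(F)=\sum_{E\subset F}(-1)^{\rho(F)-\rho(E)}P^E_F(1)\ch\Delta(E)$ for all flats $F$.
\item $\sum_j\dim\Ext^j(\Delta(E),L(F))\,t^j=t^{\rho(F)-\rho(E)}P^E_F(t^{-2})$ for all flats $E\subset F$.
\item ${}_pP^E_F=P^E_F$ for all flats $E\subset F$.
\end{enumerate}
They hold for $p=0$ and for all but finitely many primes. The same is true for the algebra $R_k(M)$ of~\cite{BM} whenever each parallel class has total weight zero.
\end{theorem}

Inverting (1) shows that the decomposition numbers are then the values at $1$ of the inverse Kazhdan--Lusztig polynomials of~\cite{GX}. For realizable matroids, a formula like (2) is known for perverse sheaves on the arrangement Schubert variety~\cite[Remark 7.9]{PXY}. We do not obtain a character formula for arbitrary weights, nor at weight zero when (3) fails.

Section~\ref{sec:setup} carries the Ringel data of~\cite{BM} over to arbitrary rings. Section~\ref{sec:poly} proves Theorem~\ref{thm:main} and its converse. Section~\ref{sec:det} gives a determinant formula, and Section~\ref{sec:char} proves Theorems~\ref{thm:link} and~\ref{thm:KL}. Section~\ref{sec:KRS} gives a characteristic $p$ convolution formula for the Tutte polynomial, as asked for at the end of~\cite{BM}.

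\section{Combinatorial setup}\label{sec:setup}

The axioms and arguments of this section are adapted from~\cite[Section 2]{BM}. We include proofs because $k$ is now arbitrary.

Let $\cF$ be a finite family of sets, ordered by inclusion. Let $\cB=\bigoplus_{E\subset F}\cB^E_F$ be a $k$-algebra, finitely generated and projective as a module, with $\cB^E_F\cB^F_G\subset\cB^E_G$ and all other products of summands zero. Suppose $\cB$ has a perfect symmetric pairing for which the summands are orthogonal. Let $\cU$ and $\cUc$ be graded subalgebras which are direct summands as $k$-modules. Write $\lambda_u$ for left multiplication by $u\in\cU$, write $\mu_v$ for right multiplication by $v\in\cUc$, and denote adjoints by a star. These data form a \emph{Ringel datum} if the following hold.
\begin{enumerate}
\item[A1.] $\cB^E_E=\cU^E_E=\cUc^E_E=k1_E$, where $\sum_E1_E=1$ and $\la1_E,1_E\ra=1$.
\item[A2.] In $\cB^E_G$ we have $(\cU^E_G)^\perp=\sum_{F\ne G}\cB^E_F\,\cUc^F_G$ and $(\cUc^E_G)^\perp=\sum_{F\neq E}\cU^E_F\,\cB^F_G$.
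\item[A3.] Every $\lambda_u^*$ commutes with every $\mu_v$.
\end{enumerate}
Let $R\subset\End_k(\cB)$ be generated by the $\lambda_u$ and $\lambda_u^*$, and $\Rc$ by the $\mu_v$ and $\mu_v^*$. They commute, by A3 and associativity. The star identifies each with its opposite and so gives a duality on modules. Put
\[\pi_E=\lambda_{1_E},\qquad\cB_F=\bigoplus_E\cB^E_F,\qquad\Delta(F)=\bigoplus_E\cU^E_F,\qquad\check\Delta(E)=\bigoplus_F\cUc^E_F.\]
By A2, $\Delta(F)$ is the common kernel on $\cB_F$ of the $\mu_v^*$ with $v\in\cUc^E_F$ and $E\ne F$. It is therefore an $R$-module. Let $\nabla(F)$ be its dual.

An algebra $R$ is \emph{split quasi-hereditary}~\cite{CPS,Rou} if it has ideals $R=J_1\supset\dots\supset J_{n+1}=0$ with the following property. Each $A=R/J_{j+1}$ has an idempotent $e$ such that $eAe=k$, the $k$-modules $Ae$ and $eA$ are finitely generated projective, and multiplication identifies $Ae\otimes eA$ with $J_j/J_{j+1}$. The modules $Ae$ are the standard modules. A module is \emph{tilting} if it is filtered both by standard and by costandard modules, where factors may be tensored with projective $k$-modules. It is \emph{full} if for each $F$ it has a summand in which $\Delta(F)$ occurs once and all other factors have smaller index. A Ringel dual is the endomorphism ring of a full tilting module.

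\begin{proposition}\label{prop:datum}
For any Ringel datum:
\begin{enumerate}
\item $R$ and $\Rc$ are each other's centralizers, and $u\otimes u'\mapsto\lambda_u\lambda_{u'}^*$ is an isomorphism of $k$-modules $\bigoplus_F\Delta(F)\otimes\Delta(F)\to R$.
\item $R$ and $\Rc$ are split quasi-hereditary, for $\cF$ and its opposite respectively, with standard modules $\Delta(F)$ and $\check\Delta(E)$.
\item $\cB$ is a full tilting module for both, and evaluation at $1_E$ identifies $\Hom_R(\Delta(E),\cB_F)$ with $\cUc^E_F$.
\end{enumerate}
\end{proposition}

\begin{proof}
By symmetry we need only treat $R$. List $\cF$ as $F_1,\dots,F_n$ so that $F_i\subset F_j$ implies $i\le j$. Let $J_j$ be the ideal of $\End_{\Rc}(\cB)$ which annihilates $\cB_{F_i}$ for all $i<j$. It is stable under the star.

Put $F=F_j$ and take $s\in J_j$. By A2, $s$ kills $\Delta(F)^\perp\subset\cB_F$. So does $s^*$, and hence $s\cB_F\subset\Delta(F)$. Restriction to $\cB_F$ thus gives an injection
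\[J_j/J_{j+1}\longrightarrow\Hom_k\bigl(\cB_F/\Delta(F)^\perp,\Delta(F)\bigr)=\Delta(F)\otimes\Delta(F).\]
For $u,u'\in\Delta(F)$, the operator $\lambda_u\lambda_{u'}^*$ lies in $J_j$ and acts on $\cB_F$ by $b\mapsto\la u',b\ra u$. The injection is therefore bijective, which proves (1). It is a bimodule map sending $\pi_F$ to $1_F\otimes1_F$, which proves (2).

Multiplication maps $\Delta(F)\otimes\cB^F_G$ onto $J_j\cB_G/J_{j+1}\cB_G$. By A2 it factors through $\Delta(F)\otimes(\cUc^F_G)^*$. For $v\in\cUc^F_G$, the $R$-linear map $\mu_v^*\colon\cB_G\to\cB_F$ kills $J_{j+1}\cB_G$ and sends $ub$ to $\la b,v\ra u$. Together these maps give an inverse, so
\[J_j\cB_G/J_{j+1}\cB_G\cong\Delta(F)\otimes(\cUc^F_G)^*.\]
Since each $\cB_G$ is self-dual, $\cB$ is a full tilting module. Finally, $1_E$ generates $\Delta(E)$ and is killed by $\lambda_u^*$ for $u\in\cU^E_{E'}$ with $E'\ne E$. By A2 its image under a homomorphism to $\cB_G$ lies in $\cUc^E_G$. Every $v\in\cUc^E_G$ arises in this way, from $\mu_v$.
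\end{proof}

\section{Ringel construction for polymatroids}\label{sec:poly}

\subsection{Polymatroids: notation and background}
A \emph{polymatroid} $M$ on a finite set $I$ is a submodular function $\rho\colon2^I\to\Z$ with $\rho(\emptyset)=0$. We do not require monotonicity. Write $m(X)=\sum_{i\in X}m_i$, and let $e_X$ be the indicator vector of $X$. The set of bases
\[\Bas(M)=\{m\in\Z^I\mid m(I)=\rho(I),\ m(X)\le\rho(X)\text{ for all }X\}\]
is finite and nonempty. For $E\subset F$, the minor $M^E_F$ on $F\setminus E$ has rank function $X\mapsto\rho(E\cup X)-\rho(E)$. Put $M(F)=M^\emptyset_F$ and $M/F=M^F_I$. The dual $M^*$ has rank function $|X|+\rho(I\setminus X)-\rho(I)$ and bases $e_I-\Bas(M)$.

We use the following standard facts~\cite{Edm}. If $m$ satisfies all the inequalities above, call $X$ \emph{tight} when $m(X)=\rho(X)$. Tight sets are closed under union and intersection, and
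\begin{equation}\label{eq:face}
\{m\in\Bas(M)\mid F\text{ is tight}\}=\Bas(M(F))\times\Bas(M/F).
\end{equation}
For $c\in\Z^I$, let $M[c]$ be the family of $B\subset I$ with $c+e_B\in\Bas(M)$. If there is no such $B$ we call $M[c]$ \emph{void}. Otherwise it is the family of bases of a matroid with rank function
\[r(F)=\min_X\bigl(\rho(X)-c(X)+|F\setminus X|\bigr).\]

\begin{lemma}\label{lem:cube}
Let $c=(c',c'')\in\Z^F\times\Z^{I\setminus F}$ and $N=M[c]$. Then $N(F)=M(F)[c']$ and $N/F=(M/F)[c'']$ in each of the following cases:
\begin{enumerate}
\item neither $M(F)[c']$ nor $(M/F)[c'']$ is void;
\item $N$ is not void, $N(F)$ has no coloops, and $N/F$ has no loops.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:face} it suffices that $F$ be tight for some basis $c+e_B$. In case (1) this is clear. In case (2), let $X$ attain the minimum defining $r(F)$. Then
\[r(F)\ge r(X)+|F\setminus X|\ge r(F\cap X)+|F\setminus X|\ge r(F).\]
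So $F\setminus X$ consists of coloops of $N(F)$, and is empty. Then $r(X)=r(F)$, which forces $X=F$. Hence $r(F)=\rho(F)-c(F)$, as needed.
\end{proof}

The reduced integral homology of the independence complex of a matroid $N$ vanishes below the top degree. The top group $H(N)$ is free of rank $\mu^*(N)=T_N(0,1)$, where $T_N$ is the Tutte polynomial~\cite[Theorem 7.8.1]{Bj}. This rank is positive exactly when $N$ has no coloops. Crapo's invariant $\beta(N)$ is $1$ for a coloop and $0$ for a loop. On two or more elements it is nonnegative, invariant under duality, and positive exactly when $N$ is connected. For void $N$ we set all of these equal to zero.

\subsection{The ring $\cB$}

\begin{definition}
A \emph{weight system} $W$ assigns to each $i\in I$ a bounded exact complex $W_i$ of finitely generated projective $k$-modules, with differential $\partial_i\colon W_i^m\to W_i^{m-1}$, and a perfect symmetric pairing on each $W_i^m$. Let $\delta_i$ be the adjoint of $\partial_i$. The dual system $W^*$ has terms $(W_i^*)^m=W_i^{1-m}$ and differentials $\delta_i$.
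\end{definition}

No compatibility between the pairings and the differentials is assumed. For $J\subset I$ let $W_J=\bigotimes_{i\in J}W_i$, formed with the Koszul sign rule. It is the sum of the modules $W^m=\bigotimes_iW_i^{m_i}$ for $m\in\Z^J$. We make these orthogonal, and give each the product of the pairings on its factors. The operators $\partial_J=\sum_{i\in J}\partial_i$ and $\delta_J=\sum_{i\in J}\delta_i$ are adjoint differentials on $W_K$ for every $K\supset J$. Since each $W_i$ is contractible, both are exact when $J\ne\emptyset$. We omit the subscript when $J=K$.

\begin{definition}
For arbitrary subsets $E\subset F\subset I$, put
\[\cB^E_F=\bigoplus_{m\in\Bas(M^E_F)}W^m\subset W_{F\setminus E}.\]
By~\eqref{eq:face}, the isomorphism $W_{F\setminus E}\otimes W_{G\setminus F}\to W_{G\setminus E}$ restricts to an associative product $\cB^E_F\otimes\cB^F_G\to\cB^E_G$.
\end{definition}

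\begin{example}\label{ex:weights}
In each case below $\partial_ix=\la p_i,x\ra q_i$ for $x\in W_i^1$, and terms not mentioned are zero. A term written as $k$ has its standard pairing.
\begin{enumerate}
\item For $a\colon I\to k^\times$, take $W_i^1=kp_i$ and $W_i^0=kq_i$, with $\la p_i,p_i\ra=a_i$ and $\la q_i,q_i\ra=1$. Then $W_I$ is the exterior algebra on the $p_i/a_i$, with the pairing of~\cite{BM} and, up to sign, the same differential.
\item For any $a\colon I\to k$, keep $W_i^0$, and let $W_i^1$ have basis $p_i,p_i'$ with Gram matrix $\left(\begin{smallmatrix}a_i&1\\1&0\end{smallmatrix}\right)$. Let $W_i^2=k$, with $\partial_i1=p_i-a_ip_i'$. We call this system $W(a)$.
\item Given also $b\colon I\to k$, modify $W(a)$ so that $W_i^0$ has basis $q_i,q_i'$ with Gram matrix $\left(\begin{smallmatrix}b_i&1\\1&0\end{smallmatrix}\right)$, and maps to $W_i^{-1}=k$ by pairing with $q_i-b_iq_i'$. This system $W(a,b)$ has dual $W(b,a)$.
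\end{enumerate}
\end{example}

\subsection{The subspaces $\cU$ and $\cUc$}
Define
\[\cU^E_F=\cB^E_F\cap\Ker\partial,\qquad\cUc^E_F=\cB^E_F\cap\Ker\delta.\]
These form subalgebras by the Leibniz rule, and A1 is clear.

\begin{lemma}\label{lem:dual}
There are isometries $\cB^E_F(M,W)\to\cB^{I\setminus F}_{I\setminus E}(M^*,W^*)$ which reverse products and exchange $\cU$ with $\cUc$.
\end{lemma}

\begin{proof}
We have $W_i^*=W_i'\otimes k_i$, where $W_i'$ is $(W_i,\delta_i)$ with its degrees negated and $k_i$ is $k$ in degree one. Order $I$. Moving the factors $k_i$ to the right gives isometries $W_J\to W^*_J$ which carry $\delta$ to $\partial$, and hence $\partial$ to $\delta$. They send degree $m$ to degree $e_J-m$, so they match the stated summands.

They reverse the product on $\cB^E_F\otimes\cB^F_G$ up to a sign $\sigma(E,F,G)$ which is independent of $W$. Associativity, applied to a system over $\Z$ for which all $\cB^E_F$ are nonzero, gives
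\[\sigma(\emptyset,E,F)\,\sigma(\emptyset,F,G)=\sigma(E,F,G)\,\sigma(\emptyset,E,G).\]
So multiplying the map on $\cB^E_F$ by $\sigma(\emptyset,E,F)$ removes the signs.
\end{proof}

Put $Z_i^m=\partial_iW_i^{m+1}$, and $Z^c=\bigotimes_{i\in J}Z_i^{c_i}$ for $c\in\Z^J$. We often state results only for the interval $\emptyset\subset I$; the general case follows by passing to a minor.

\begin{lemma}\label{lem:U}
There is an isomorphism $\cU^\emptyset_I\cong\bigoplus_cZ^c\otimes_\Z H(M[c])$. This module is a direct summand of $\cB^\emptyset_I$, and its formation commutes with base change. Its perpendicular is $\pr(\delta W_I)$, where $\pr$ is the projection of $W_I$ onto $\cB^\emptyset_I$.
\end{lemma}

\begin{proof}
Split $W_i$ into the complexes $Z_i^m\xrightarrow{=}Z_i^m$ in degrees $m+1$ and $m$. Then $W_I$ becomes the sum over $c$ of $Z^c$ tensored with the augmented chain complex of the simplex on $I$, where the face $B$ has degree $c+e_B$. On the part of $\cB^\emptyset_I$ in the summand $c$, the map $\partial$ is $Z^c$ tensored with the top boundary map of the independence complex of $M[c]$. That integral map has free cokernel, since the lower homology vanishes. Hence the kernel and image of $\partial\colon\cB^\emptyset_I\to W_I$ are direct summands compatible with base change. The perpendicular of the kernel is then the image of the adjoint, $\pr\circ\delta$.
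\end{proof}

By Lemma~\ref{lem:dual} the analogous statements hold for $\cUc$. In particular, over a field,
\begin{equation}\label{eq:dimUc}
\dim\cUc^\emptyset_I=\sum_c\mu^*(M[c]^*)\dim Z^c.
\end{equation}

\subsection{Proof of Axiom A2}
For now $\cF=2^I$. Both remaining axioms rest on the next lemma. Its use of submodularity follows the proof of A3 in~\cite{BM}. Exactness takes the place of the Laplacian argument used there.

\begin{lemma}\label{lem:orth}
Let $u\in\cU^\emptyset_E$, $y\in\cB^E_I$, $x\in\cB^\emptyset_F$ and $v\in\cUc^F_I$. If $E\not\subset F$, then $\la uy,xv\ra=0$.
\end{lemma}

\begin{proof}
Put $J=E\setminus F\neq\emptyset$. A degree $m$ contributes to the pairing only if $E$ and $F$ are tight, and then $E\cap F$ and $E\cup F$ are tight. So we may replace $u$ by the sum $u_0$ of its components with $m(E\cap F)=\rho(E\cap F)$. We may also replace $v$ by the sum $v_0$ of its components with $m(J)=\rho(E\cup F)-\rho(F)$.

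No component of $u$ has a larger value of $m(E\cap F)$. Thus $\partial_Ju_0$ is the part of $\partial u$ with $m(E\cap F)=\rho(E\cap F)$, and it vanishes. No component of $v$ has a larger value of $m(J)$. Thus $\delta_Jv_0$ is the part of $\delta v$ with $m(J)=\rho(E\cup F)-\rho(F)+1$, and it also vanishes.

Neither $x$ nor $y$ involves a tensor factor indexed by $J$. Therefore $u_0y\in\Ker\partial_J$ and $xv_0\in\Ker\delta_J=\im\delta_J$, and these subspaces are orthogonal.
\end{proof}

Taking $E=I$ gives $\cB^\emptyset_F\,\cUc^F_I\subset(\cU^\emptyset_I)^\perp$ for $F\ne I$. For the opposite inclusion, by Lemma~\ref{lem:U} we must consider $\pr(\delta w)$ for a pure tensor $w\in W^m$. We may assume that some $m+e_i$ is a basis. Then $m$ satisfies all the inequalities and $m(I)=\rho(I)-1$. Let $F\ne I$ be its largest tight set, so that $m+e_i$ is a basis exactly when $i\notin F$. Write $w=w'w''$ with $w'\in W_F$ and $w''\in W_{I\setminus F}$. Then
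\[\pr(\delta w)=\pm\,w'\cdot\delta w''.\]
By~\eqref{eq:face}, $w'\in\cB^\emptyset_F$ and $\delta w''\in\cB^F_I$. As $\delta^2=0$, we get $\delta w''\in\cUc^F_I$. This proves the first identity of A2. The second follows from Lemma~\ref{lem:dual}.

\subsection{Proof of Axiom A3}
With $u,y,x,v$ as in Lemma~\ref{lem:orth}, we must show that
\[\la xv,uy\ra=\la\lambda_u^*x,\mu_v^*y\ra.\]
If $E\not\subset F$, the right side is zero because there is no summand $\cB^E_F$, and the left side is zero by the lemma.

If $E\subset F$, write $W_I=W_E\otimes W_{F\setminus E}\otimes W_{I\setminus F}$. The left side is $\la x',y'\ra$, where $x',y'\in W_{F\setminus E}$ are obtained by pairing the first factor of $x$ with $u$ and the last factor of $y$ with $v$. By~\eqref{eq:face}, both lie in $\cB^E_F$. Hence $x'=\lambda_u^*x$ and $y'=\mu_v^*y$.

\subsection{Admissible families}\label{sec:adm}
Call $\cF\subset2^I$ \emph{admissible} if it contains every $F$ for which there are $E,G\in\cF$ with $\cU^E_F\ne0$ and $\cUc^F_G\ne0$. For such a family, keep only the summands $\cB^E_F$ with $E,F\in\cF$. Let $R(M,W)$ and $\Rc(M,W)$ be the resulting algebras of Section~\ref{sec:setup}.

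\begin{proof}[Proof of Theorem~\ref{thm:main}]
Axioms A1 and A3 pass to any subfamily of $2^I$. For A2, take $E,G\in\cF$ and a nonzero term $\cB^E_F\,\cUc^F_G$ with $F\notin\cF$. Admissibility gives $\cU^E_F=0$, so $\cB^E_F=\sum_{F'\subsetneq F}\cB^E_{F'}\,\cUc^{F'}_F$. Our term thus lies in the sum of the terms indexed by $F'\subsetneq F$. By induction the terms indexed by $\cF$ suffice. The second identity is dual.

So we have a Ringel datum, and Proposition~\ref{prop:datum} applies. Compatibility with base change follows from part (1) of that proposition and Lemma~\ref{lem:U}. The last assertion follows from Lemma~\ref{lem:dual}.
\end{proof}

Suppose $M$ is a matroid. In Example~\ref{ex:weights}(1) and (2), $\delta_i$ is injective on $W_i^0$, so $\cUc^F_G=0$ whenever $M^F_G$ has a loop. Hence the flats form an admissible family. In case (1) we also have $\cU^E_F=0$ whenever $M^E_F$ has a coloop. Then the coloop-free flats form an admissible family, and we recover the algebras of~\cite{BM}.

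\subsection{A converse}
The definitions of $\cB$, $\cU$ and $\cUc$ make sense for any sets of ``bases'' that can be concatenated. However, no further examples arise.

\begin{theorem}\label{thm:converse}
For all $E\subset F\subset I$, let $\Sigma^E_F\subset\Z^{F\setminus E}$ be a finite nonempty set of vectors with constant coordinate sum, such that $\Sigma^E_F\times\Sigma^F_G\subset\Sigma^E_G$. Define $\cB$, $\cU$ and $\cUc$ using $\Sigma^E_F$ in place of $\Bas(M^E_F)$. If A2 holds for every weight system over some field, then there is a polymatroid $M$ with $\Sigma^E_F=\Bas(M^E_F)$ for all $E\subset F$.
\end{theorem}

\begin{proof}
Let $\rho(F)$ be the coordinate sum on $\Sigma^\emptyset_F$. The sum on $\Sigma^E_F$ is then $\rho(F)-\rho(E)$. Fix $E\subsetneq G$, put $J=G\setminus E$, and take $c\in\Z^J$ with $c(J)=\rho(G)-\rho(E)-1$. Let $X(c)=\{i\in J\mid c+e_i\in\Sigma^E_G\}$. We claim that for $E\subset F\subsetneq G$, we have $X(c)=G\setminus F$ if and only if
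\begin{equation}\label{eq:star}
c|_{F\setminus E}\in\Sigma^E_F\quad\text{and}\quad c|_{G\setminus F}+e_i\in\Sigma^F_G\ \text{ for all }i\in G\setminus F.
\end{equation}

For $i\in J$ let $W_i$ be $k\xrightarrow{=}k$ in degrees $c_i+1$ and $c_i$, and let $w$ span $W^c$. Then $(\cU^E_G)^\perp$ is spanned by $\sum_{i\in X(c)}\delta_iw$. The space $\cB^E_F$ can be nonzero only if its total degree is at least $c(F\setminus E)$, and $\cUc^F_G$ only if its total degree is at least $c(G\setminus F)+1$. These bounds add up to the total degree of $\cB^E_G$. So $\cB^E_F\,\cUc^F_G$ is nonzero exactly when~\eqref{eq:star} holds, and it is then spanned by $\sum_{i\in G\setminus F}\delta_iw$. The claim follows from A2.

Suppose $J=\{i,j\}$, and take $m\in\Sigma^E_G$ with $m_i$ maximal. Then $X(m-e_j)=\{j\}$, so $m_i=\rho(E\cup i)-\rho(E)$. By symmetry $m_j\le\rho(E\cup j)-\rho(E)$. Adding gives $\rho(G)+\rho(E)\le\rho(E\cup i)+\rho(E\cup j)$. Thus $\rho$ is submodular and defines a polymatroid $M$.

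We prove $\Sigma^E_G=\Bas(M^E_G)$ by induction on $|J|$, the case $|J|\le1$ being clear. Define $X'(c)$ like $X(c)$, using $\Bas(M^E_G)$. The claim holds for both systems, and for $F\ne E$ condition~\eqref{eq:star} involves only smaller intervals. So either $X(c)=X'(c)$, or each of them is $\emptyset$ or $J$. In both cases the difference of the indicator functions of $\Sigma^E_G$ and $\Bas(M^E_G)$ takes the same value at all the points $c+e_i$. As $c$ is arbitrary, this difference is constant on the infinite set of integer vectors with sum $\rho(G)-\rho(E)$. It has finite support, so it is zero.
\end{proof}

\section{Extending the Brylawski--Schechtman--Varchenko determinant formula}\label{sec:det}

Let $N$ be a matroid on $I$. Pair the top chains of its independence complex so that the bases are orthogonal and $\la B,B\ra=\prod_{i\notin B}a_i$. The formula of Schechtman--Varchenko~\cite{SV} and Brylawski--Varchenko~\cite[Theorem 4.16]{BV}, applied to $N^*$ as in~\cite[Section 4]{BM}, gives the Gram determinant of $H(N)$ as
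\begin{equation}\label{eq:BV}
\prod_{F\subsetneq I}a(I\setminus F)^{\mu^*(N(F))\,\beta((N/F)^*)}.
\end{equation}

In this section the modules $Z_i^m$ are assumed free. Let $g_i^m$ be the Gram determinant of $Z_i^m$, and let $\Theta_i^m$ be the endomorphism $\partial_i\delta_i$ of $Z_i^m$. Let $\Theta^c\in\End(Z^c)$ be the sum of the $\Theta_i^{c_i}$, each acting on its own factor. For $E\subsetneq F$, define
\[D^E_F=\begin{cases}g_i^{\rho(F)-\rho(E)}&\text{if }F\setminus E=\{i\},\\[2pt]
\prod_{c\in\Z^{F\setminus E}}(\det\Theta^c)^{\beta(M^E_F[c])}&\text{if }|F\setminus E|\ge2.\end{cases}\]
For a matroid with invertible weights, the first expression is a unit and the second is $a(F\setminus E)^{\beta(M^E_F)}$.

\begin{theorem}\label{thm:det}
Up to a unit, the Gram determinant of $\cU^E_G$ is
\[\prod_{E\subset F\subsetneq G}(D^F_G)^{\rk\cU^E_F},\]
where $F$ runs over all subsets in the indicated range.
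\end{theorem}

\begin{proof}
Assume $E=\emptyset$ and $G=I$. Choose a basis of each $Z_i^m$ and lift it to $W_i^{m+1}$. This gives bases of the $W_i^m$ and, by Lemma~\ref{lem:U}, of $\cU^\emptyset_I$. We may assume that the Gram matrices of the $W_i^m$ are symmetric matrices of indeterminates. We work over an algebraic closure of the field they generate over $\Q$. It suffices to prove the formula up to a Laurent monomial in their determinants, and we write $\doteq$ for equality in this sense.

Each $\Theta_i^m$ is self-adjoint. Its eigenvalues are distinct and nonzero, as one sees by specializing to diagonal Gram matrices. Pass to an eigenbasis of $Z_i^m$ by a matrix of determinant one, and lift an eigenvector $z$ with eigenvalue $a(z)$ to $\tilde z=\delta_iz/a(z)$. This change is effected by an automorphism of the complex $W_i$ with determinant one on every $Z_i^m$. The group of such automorphisms is an extension of a product of special linear groups by a unipotent group. It therefore acts on $\cU^\emptyset_I$ with determinant one, and the Gram determinant is unchanged.

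The new bases are orthogonal, and $\la z,z\ra=a(z)\la\tilde z,\tilde z\ra$. As $z$ runs over the basis of $Z_i^m$ we have
\begin{equation}\label{eq:norms}
\prod_z\la z,z\ra=g_i^m,\qquad\prod_z\la\tilde z,\tilde z\ra\doteq(g_i^{m+1})^{-1}.
\end{equation}
Now $\cU^\emptyset_I$ is an orthogonal sum of copies of $H(N)$, where $N=M[c]$. There is one copy for each $c$ and each choice of basis vectors $z_i\in Z_i^{c_i}$. Its determinant is the product of $\prod_i\la\tilde z_i,\tilde z_i\ra^{\mu^*(N)}$ and~\eqref{eq:BV}, with $a_i=a(z_i)$.

Fix $F$ with $|I\setminus F|\ge2$. Its exponent in~\eqref{eq:BV} equals $\mu^*(M(F)[c'])\,\beta((M/F)[c''])$, because Lemma~\ref{lem:cube} applies as soon as either expression is nonzero. By Lemma~\ref{lem:U}, the factors indexed by $F$ multiply to $(D^F_I)^{\rk\cU^\emptyset_F}$.

Each remaining factor involves a single $i$. Put $F=I\setminus i$, and fix $c'\in\Z^F$ and the $z_j$ for $j\in F$. Let $N_m$ be the family of $B\subset F$ with $(c'+e_B,m)\in\Bas(M)$, which is void or a matroid, and put $\mu_m=\mu^*(N_m)$. Consider $N=M[(c',m)]$. If $N_m$ is void, then $N$ is void or has the coloop $i$, and contributes nothing. Otherwise $N/F$ is a loop, $N(F)=N_m$, and deletion-contraction gives $\mu^*(N)=\mu_m+\mu_{m+1}$. By~\eqref{eq:norms} the contribution is then
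\[\prod_z\la\tilde z,\tilde z\ra^{\mu_m+\mu_{m+1}}a(z)^{\mu_m}\doteq(g_i^m)^{\mu_m}(g_i^{m+1})^{-\mu_{m+1}}.\]
The product over $m$ telescopes, leaving $(g_i^m)^{\mu_m}$ for those $m$ with $N_{m-1}$ void. If $N_{m-1}$ is void and $\mu_m\ne0$, then Lemma~\ref{lem:cube}(2), applied to $(c',m-1)$, shows that $m=\rho(I)-\rho(F)$. Conversely, for this $m$ the family $N_{m-1}$ is void and $N_m=M(F)[c']$. Taking the product over $c'$ and the $z_j$ again gives $(D^F_I)^{\rk\cU^\emptyset_F}$.
\end{proof}

\section{Computing characters}\label{sec:char}

From now on $k$ is a field. The character $\ch X$ of an $R$-module records the dimensions of its weight spaces $\pi_EX$, and it determines the composition factors. The simple module $L(F)$ is the quotient of $\Delta(F)$ by the radical of its pairing.

\subsection{A sum formula and linkage}
We follow Jantzen's method~\cite[II.8]{Jan}. For matroids with invertible weights, a sum formula is stated in~\cite[Section 5]{BM}.

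\begin{proof}[Proof of Theorem~\ref{thm:link}]
First note that $D^F_G=0$ implies $\cUc^F_G\ne0$. If $|G\setminus F|=1$, this is because $\cU^F_G$ is degenerate and $\cUc^F_G$ is its perpendicular. Otherwise some $M^F_G[c]$ with $Z^c\ne0$ is connected, and we apply~\eqref{eq:dimUc}. So for $E,G\in\cF$, admissibility shows that every vanishing factor in Theorem~\ref{thm:det} has $F\in\cF$.

Field extension does not change the simple characters. Let $k'$ be obtained from $k$ by adjoining the entries of generic symmetric matrices $h_i^m$. Adding $th_i^m$ to the Gram matrix of $W_i^m$ gives a weight system over the discrete valuation ring $k'[t]_{(t)}$. Its scalars $\tilde D^F_G$ are nonzero, since they are nonzero already for diagonal Gram matrices with indeterminate entries.

In the deformed standard module, consider the submodule of vectors whose pairings with all vectors are divisible by $t^j$. Let $\Delta(G)^j$ be its image modulo $t$. By Smith normal form, $\sum_{j>0}\dim\pi_E\Delta(G)^j$ is the valuation $\nu$ of the Gram determinant of the deformed $\cU^E_G$. Theorem~\ref{thm:det} gives
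\[\sum_{j>0}\ch\Delta(G)^j=\sum_{F\in\cF,\ F\subsetneq G}\nu(\tilde D^F_G)\ch\Delta(F).\]
The filtration is decreasing, and $\Delta(G)^1$ is the radical of $\Delta(G)$. The coefficients on the right are nonnegative, and they are positive exactly when $D^F_G=0$. So a simple module occurs in the radical if and only if it occurs in some $\Delta(F)$ with $D^F_G=0$. Induction gives the first assertion. The others follow because projective modules have standard filtrations, with multiplicities given by BGG reciprocity.
\end{proof}

\subsection{The extended algebra}\label{sec:ext}
Let $M$ be a loopless matroid, $\cF$ its lattice of flats, and $W$ as in Example~\ref{ex:weights}(1) or (2). We omit the factors $q_i$ from tensors, and put $p(J)=\sum_{i\in J}p_i$. For a cover $E\lessdot F$ we have $\cUc^E_F=k\,p(F\setminus E)$. Let $\alpha_{FE}\colon\cB_E\to\cB_F$ be right multiplication by $p(F\setminus E)$. For $a=1$ the following are Mautner's defining relations for $S_k(M)$~\cite[Section 2]{Mau}.

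\begin{lemma}\label{lem:rel}
\begin{enumerate}
\item If $\rho(G)=\rho(E)+2$, then $\sum_{E\lessdot F\lessdot G}\alpha_{GF}\alpha_{FE}=0$.
\item $\alpha_{FE}^*\alpha_{FE}$ is the scalar $a(F\setminus E)$ on $\cB_E$.
\item Let $F\ne F'$ be covered by $G$, and put $E=F\cap F'$. Then $\alpha_{GF'}^*\alpha_{GF}$ equals $-\alpha_{F'E}\alpha_{FE}^*$ if $E\lessdot F$, and is zero otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) the sets $F\setminus E$ partition $G\setminus E$. So the sum is multiplication by $\sum_{F\ne F'}p(F\setminus E)p(F'\setminus E)$, which vanishes by anticommutativity. Part (2) is immediate.

For (3), consider $\la x\,p(G\setminus F),\,y\,p(G\setminus F')\ra$ with $x\in\cB_F$ and $y\in\cB_{F'}$. For a contributing basis $F$ and $F'$ are tight, hence so are $E$ and $F\cup F'$. This forces $E\lessdot F$. In that case we may assume $x=x_0x_1$ and $y=y_0y_1$ with $x_0,y_0\in\cB_E$, since the other components contribute to neither side. The pairing is then
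\[-\la x_0,y_0\ra\la x_1,p(F\setminus E)\ra\la y_1,p(F'\setminus E)\ra=-\la\alpha_{FE}^*x,\alpha_{F'E}^*y\ra.\qedhere\]
\end{proof}

The component of an element of $\cUc^E_F$ at a basis $B$ is killed by $\delta_i$ for every $i\in B$. It is therefore a multiple of $\prod_{i\in B}p_i$. On such monomials $\delta$ is exterior multiplication by $p(F\setminus E)$. Thus $\cUc^E_F$ is independent of $a$, and it is the dual of the top Orlik--Solomon space of $M^E_F$.

We use two known facts about these spaces~\cite{SV,BV}. First, $\cUc^E_F$ is the \emph{flag space}: it is spanned by the products of the elements $p(G'\setminus G)$ along maximal chains from $E$ to $F$, subject only to the relations in Lemma~\ref{lem:rel}(1). Second, the complex
\begin{equation}\label{eq:flag}
C(E,H)=\Bigl(\bigoplus_{E\subset G\subset H}\cUc^E_G,\ \textstyle\sum\alpha\Bigr)\quad\text{is exact for }E\ne H.
\end{equation}
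Indeed, up to signs it is dual to the Orlik--Solomon algebra of $M^E_H$ with its usual boundary, for which multiplication by any generator is a contracting homotopy.

It follows that Lemma~\ref{lem:rel}, together with the adjoint of (1), presents $\Rc$ as a quotient of the path algebra of the doubled Hasse diagram of $\cF$. To see this, use (2) and (3) to move all starred generators to the right. The algebra with this presentation then has dimension at most $\sum_E(\dim\check\Delta(E))^2=\dim\Rc$, and it surjects onto $\Rc$. We note two consequences.

First, take Example~\ref{ex:weights}(1) with $a=1$. Then $\Rc\cong S_k(M)$. By Theorem~\ref{thm:main}, its Ringel dual is $\Rc(M^*,W^*)$, indexed by the unions of circuits of $M^*$. The tilting module $\bigoplus_F\cB^E_F$ has the independent sets of $M/E$ as a basis.

Second, suppose the weights are invertible and sum to zero on each parallel class. Then every flat is coloop-free, and the presentation gives $\Rc_k(M)\cong\Rc(M,W(0))$. Hence the Ringel duals $R_k(M)$ and $R(M,W(0))$ are Morita equivalent, compatibly with standard modules. This reduces the last assertion of Theorem~\ref{thm:KL} to the others.

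\subsection{Weight zero}
Now take $W=W(0)$. Give $p_i$ internal degree $1$, give $p_i'$ internal degree $-1$, and place $W_i^0$ and $W_i^2$ in internal degree $0$. The differentials are homogeneous and the pairings have degree zero. So $\cB$, $R$, $\Delta(F)$ and $L(F)$ are graded, and $\alpha$ and $\alpha^*$ have degree one. Write $X\la n\ra$ for $X$ with its degrees raised by $n$. The space $\cUc^E_F$ lies in degree $\rho(F)-\rho(E)$. It is killed by every $\alpha^*$, because $\la p_i,p_i\ra=0$.

Fix a flat $F$. The graded M\"obius algebra of $M(F)$ has a basis $y_G$ indexed by the flats $G\subset F$, with $\deg y_G=\rho(G)$. The product $y_Gy_H$ is $y_{G\vee H}$ if the ranks add, and zero otherwise. Let $N$ be the \emph{parity module}~\cite{parity} of this algebra over $k$. Put $N_G=y_GN$ and $N_{>G}=\sum_{H\supsetneq G}N_H$, and choose a graded complement $V_G$ to $N_{>G}$ in $N_G$. We need the following properties from~\cite[Section 1]{parity}.
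\begin{enumerate}
\item[P1.] There is a perfect pairing $N^i\times N^{\rho(F)-i}\to k$ for which each $y_G$ is self-adjoint.
\item[P2.] $N_G=\bigoplus_{H\supset G}V_H$.
\item[P3.] If $G\ne F$, an element of $N_G$ killed by all $y_H$ with $H\ne\emptyset$ lies in $N_{>G}$.
\item[P4.] $V_G$ has Poincar\'e polynomial $t^{\rho(G)}\,{}_pP^G_F(t)$.
\end{enumerate}
In the language of that paper, P1 follows from the uniqueness of the parity module, P2 follows from coflabbiness, and P3 is the vanishing of the costalk-stalk maps. For $G=\emptyset$, P4 defines ${}_pP$. It holds for all $G$ because, by P1--P3 and the costalk-stalk characterization, $N_G$ is a shift of the parity module of $M^G_F$. Moreover ${}_pP^G_F=P^G_F$ for $p=0$ and for all but finitely many primes~\cite{SHCG,parity}.

For $G\lessdot H$ define $\eta_{HG}\colon N_G\to N_H$ by $y_Gn\mapsto y_Hn$. This is multiplication by $y_A$, for any atom $A\subset H$ not contained in $G$. The formula $(y_Gn,y_Gn')_G=(y_Gn,n')$ defines a perfect pairing on $N_G$, and the adjoint $\eta_{HG}^*$ is the inclusion of $N_H$ in $N_G$. Set
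\[K_F=\bigoplus_{G\subset F}\cB_G\otimes N_G,\qquad d=\sum_{G\lessdot H\subset F}\bigl(\alpha_{HG}\otimes\eta_{HG}+\alpha_{HG}^*\otimes\eta_{HG}^*\bigr).\]
Place $\cB_G\otimes N_G^i$ in cohomological degree $j=2i-\rho(F)-\rho(G)$, and regard it as a sum of copies of $\cB_G\la-j\ra$. Then $d$ raises $j$ by one and preserves internal degree. Morphisms between complexes are taken in the ungraded bounded derived category of $R$-modules.

\begin{proposition}\label{prop:K}
$K_F$ is a self-dual complex of tilting modules. For $E\subset F$, the space $\bigoplus_j\Hom(\Delta(E),K_F[j])$ consists of the classes $1_E\otimes n$, where $n\in N_E$ is killed by every $\eta_{HE}$. We have
\[\sum_j\dim\Hom(\Delta(E),K_F[j])\,t^j=t^{\rho(F)-\rho(E)}\,{}_pP^E_F(t^{-2}).\]
For $E\not\subset F$ these spaces vanish.
\end{proposition}

\begin{proof}
A composite of two maps $\eta$ does not depend on the middle flat. So the terms of $d^2$ which change the rank by two vanish, by Lemma~\ref{lem:rel}(1) and its adjoint. The terms from $G$ to itself vanish because $\alpha_{HG}^*\alpha_{HG}=0$ and $\eta_{GE}\eta_{GE}^*=0$.

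Let $G\ne G'$ have the same rank. If both cover $G\cap G'$, there are two terms from $G$ to $G'$, passing through $G\cap G'$ and $G\vee G'$. Both act on $N_G$ as multiplication by $y_A$, for an atom $A\subset G'$ not contained in $G$. They cancel by Lemma~\ref{lem:rel}(3). Otherwise there is at most one term, and it vanishes by the same relation. Hence $d^2=0$. The complex is self-dual since $d$ is self-adjoint.

As the terms are tilting, Proposition~\ref{prop:datum}(3) shows that the required spaces are the cohomology of $\bigoplus_G\cUc^E_G\otimes N_G$. On this complex the terms $\alpha^*\otimes\eta^*$ act by zero. Dualizing P2 gives $N_G=\bigoplus_{H\supset G}V_H^*$, and the maps $\eta$ become the projections. The complex is therefore $\bigoplus_HC(E,H)\otimes V_H^*$. By~\eqref{eq:flag} its cohomology is $1_E\otimes V_E^*$, and $V_E^*\subset N_E$ is the common kernel of the $\eta_{HE}$. The dual of $V_E^{\rho(E)+i}$ sits in cohomological degree $\rho(F)-\rho(E)-2i$, so P4 gives the formula.
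\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KL}]
By Section~\ref{sec:ext} and the results quoted above, only the equivalence remains.

(3)$\Rightarrow$(2). For $E\ne F$ we have $2\deg P^E_F<\rho(F)-\rho(E)$. So for $j\le0$ the space $\Hom(\Delta(E),K_F[j])$ vanishes, except that it is $k$ when $E=F$ and $j=0$. If $H^j$ is the lowest nonzero cohomology of $K_F$, this space equals $\Hom_R(\Delta(E),H^j)$, which is nonzero for some $E$. Thus $j\ge0$, and by self-duality $K_F$ is isomorphic to a module. That module has socle $L(F)$, hence also head $L(F)$. Since $\pi_FK_F$ is one-dimensional, $K_F\cong L(F)$. Proposition~\ref{prop:K} now gives (2).

It also shows that $\Ext^j(\Delta(E),L(F))$ lies in internal degree $-j$. Take graded Euler characteristics to expand $L(F)$ in costandard modules, and then dualize. In the graded Grothendieck group, with $t$ acting as $\la1\ra$, we obtain
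\begin{equation}\label{eq:graded}
[L(F)]=\sum_{E\subset F}(-t)^{\rho(F)-\rho(E)}P^E_F(t^{-2})\,[\Delta(E)].
\end{equation}
In particular~\eqref{eq:graded} holds over $\Q$.

(2)$\Rightarrow$(1). Take Euler characteristics.

(1)$\Rightarrow$(2). This step adapts an argument of Mazorchuk and Ovsienko~\cite{MO}. The dimension of each graded piece of $\pi_EL(F)$ is the rank of an integer matrix, so it is at most its value over $\Q$. By (1) equality holds throughout, and so~\eqref{eq:graded} holds over $k$. Its coefficients for $E\neq F$ lie in $t\Z[t]$, hence so do the off-diagonal graded decomposition numbers. By BGG reciprocity, the projective cover $\Pi(F)$ of $L(F)$ is filtered by $\Delta(F)$ and modules $\Delta(G)\la n\ra$ with $n>0$. Therefore every composition factor of the radical of $\Pi(F)$ has a positive shift.

By~\eqref{eq:flag} and Proposition~\ref{prop:datum}(3), the complex $(\bigoplus_{H\subset G}\cB_H,\sum\alpha)$, with $\cB_G$ in degree zero, has the same morphisms from shifted standard modules as $\nabla(G)$. This property characterizes $\nabla(G)$. The dual complex is thus a tilting coresolution of $\Delta(G)$, whose $j$th term is a sum of modules $\cB_H\la-j\ra$. Since $\cUc$ lies in nonnegative degrees, the degree zero part of $\Ext$ satisfies
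\begin{equation}\label{eq:van}
\Ext^j(\Delta(E),\Delta(G)\la n\ra)_0=0\quad\text{for }n>j.
\end{equation}
The same follows with $\Pi(F)$ in place of $\Delta(G)$.

Let $Q_\bullet$ be the minimal graded projective resolution of $\Delta(E)$. It is finite, and every summand $\Pi(F)\la n\ra$ of $Q_j$ has $n\ge j$. Suppose some summand has $n>j$, and choose one with $j$ maximal. All summands of $Q_{j+1}$ have shift $j+1\le n$, so they map to zero in the radical of $\Pi(F)\la n\ra$. The projection $Q_j\to\Pi(F)\la n\ra$ is therefore a cocycle. By minimality it is not a coboundary, contradicting~\eqref{eq:van}. So $\Ext^j(\Delta(E),L(F))$ lies in internal degree $-j$. There is then no cancellation in the graded Euler characteristic, and~\eqref{eq:graded} gives (2).

(2)$\Rightarrow$(3). We use the parity argument of Juteau, Mautner and Williamson~\cite{JMW}. Call a complex $X$ \emph{even} if $\Hom(\Delta(G),X[j])$ and $\Hom(X,\nabla(G)[j])$ vanish whenever $j\not\equiv\rho(G)\pmod2$.

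Let $X$ and $Y$ be even, and let $E$ be maximal among the weights of their cohomology. Then any degree zero map $H^\bullet(\pi_EX)\to H^\bullet(\pi_EY)$ lifts to a morphism $X\to Y$. Indeed, it defines a morphism $\Delta(E)\otimes H^\bullet(\pi_EX)\to Y$. The cone $X'$ of $\Delta(E)\otimes H^\bullet(\pi_EX)\to X$ has no morphisms to shifts of $\nabla(E)$, and has the same morphisms as $X$ to shifts of the other $\nabla(G)$. It is thus an iterated extension of objects $\Delta(G)[j]$ with $j\equiv\rho(G)$. So the obstruction group $\Hom(X',Y[1])$ vanishes.

By (2), $L(E)[j]$ is even for $j\equiv\rho(E)$. Lifting maps in both directions, we can split such an object off any nonzero even complex. Since $K_F[\rho(F)]$ is even, $K_F$ is a direct sum of shifted simple modules.

A summand $L(E)[-j]$ gives a nonzero composite $\Delta(E)\to K_F[j]\to\nabla(E)$. By Proposition~\ref{prop:K} and self-duality, this composite is given by a scalar $(n,n')_E$, where $n$ and $n'$ are killed by every $\eta_{HE}$. If $E\ne F$, then P3 puts $n$ in the sum of the images of the $\eta_{HE}^*$, and the scalar vanishes. So only $E=F$ occurs, and $K_F\cong L(F)$. Comparing Proposition~\ref{prop:K} with (2) gives (3).
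\end{proof}

\subsection{An example}
Let $M$ be the uniform matroid of rank two on $n$ elements, with weight zero. The degree zero part of $\cU^\emptyset_I$ consists of the sums $\sum_{i\ne j}x_{ij}p_ip_j'$ with $\sum_jx_{ij}=0$ for all $i$. Its pairing is $-\sum x_{ij}x'_{ji}$. A vector in the radical has $x_{ij}$ independent of $i$. The conditions on row sums then force all $x_{ij}$ to equal one scalar $x$, with $(n-1)x=0$. So this pairing degenerates exactly when $p$ divides $n-1$. These are also the primes for which ${}_pP^\emptyset_I\ne P^\emptyset_I$, by~\cite{parity}.

\section{A modular Kook--Reiner--Stanton convolution formula}\label{sec:KRS}

Let $M$ be a matroid with invertible weights in a field of any characteristic, and take $\cF=2^I$. Let $\mathbb T(E)$ be the indecomposable tilting $R$-module with highest weight $E$, and let $\check L(E)$ be the corresponding simple $\Rc$-module. Define polynomials with nonnegative integer coefficients by
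\[\tau_E(y)=\sum_Cy^{|C|-\rho(C)}\dim\pi_C\mathbb T(E),\qquad\ell_E(x)=\sum_Fx^{\rho(I)-\rho(F)}\dim\mu_{1_F}\check L(E),\]
where $C$ runs over unions of circuits and $F$ over flats. These sums involve weight spaces outside the poset of coloop-free flats.

\begin{proposition}
$T_M(x+1,y+1)=\sum_{E\subset I}\tau_E(y)\,\ell_E(x)$.
\end{proposition}

\begin{proof}
Send $X\subset I$ to $(C,F,X\setminus C)$, where $C$ is the union of the circuits in $X$ and $F$ is the closure of $X$. This is a bijection onto the triples consisting of a union of circuits $C$, a flat $F\supset C$ and a basis of $M^C_F$. The corank-nullity expansion of $T_M$ becomes
\[T_M(x+1,y+1)=\sum_{C,F}x^{\rho(I)-\rho(F)}y^{|C|-\rho(C)}\dim\cB^C_F.\]
Since $\Rc=\End_R(\cB)$, the multiplicity of $\mathbb T(E)$ in $\cB_F$ is $\dim\mu_{1_F}\check L(E)$. Substituting gives the result.
\end{proof}

When $R$ is semisimple, $\mathbb T(E)=\Delta(E)$ and $\check L(E)=\check\Delta(E)$. Their weight spaces have dimensions $T_{M^C_E}(0,1)$ and $T_{M^E_F}(1,0)$. Grouping subsets by $C$, or by $F$, in the corank-nullity expansion gives $\tau_E(y)=T_{M(E)}(0,y+1)$ and $\ell_E(x)=T_{M/E}(x+1,0)$. The proposition then reduces to the convolution formula of~\cite{KRS}.

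\begin{thebibliography}{BHMPW26}

\bibitem[Bj\"o92]{Bj} A. Bj\"orner, \emph{The homology and shellability of matroids and geometric lattices}, Matroid applications, Cambridge Univ. Press, 1992, 226--283.

\bibitem[BHMPW20]{SHCG} T. Braden, J. Huh, J. Matherne, N. Proudfoot, and B. Wang, \emph{Singular Hodge theory for combinatorial geometries}, arXiv:2010.06088.

\bibitem[BHMPW26]{parity} T. Braden, J. Huh, J. Matherne, N. Proudfoot, and B. Wang, \emph{The parity module of a matroid}, arXiv:2610.20234.

\bibitem[BM17]{BM} T. Braden and C. Mautner, \emph{Matroidal Schur algebras}, J. Algebraic Combin. \textbf{46} (2017), arXiv:1609.04507.

\bibitem[BM19]{BM2} T. Braden and C. Mautner, \emph{Ringel duality for perverse sheaves on hypertoric varieties}, Adv. Math. \textbf{344} (2019), arXiv:1709.03004.

\bibitem[BV97]{BV} T. Brylawski and A. Varchenko, \emph{The determinant formula for a matroid bilinear form}, Adv. Math. \textbf{129} (1997), 1--24.

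\bibitem[CPS90]{CPS} E. Cline, B. Parshall, and L. Scott, \emph{Integral and graded quasi-hereditary algebras. I}, J. Algebra \textbf{131} (1990), 126--160.

\bibitem[Edm70]{Edm} J. Edmonds, \emph{Submodular functions, matroids, and certain polyhedra}, Combinatorial structures and their applications, Gordon and Breach, 1970, 69--87.

\bibitem[EPW16]{EPW} B. Elias, N. Proudfoot, and M. Wakefield, \emph{The Kazhdan--Lusztig polynomial of a matroid}, Adv. Math. \textbf{299} (2016), 36--70.

\bibitem[GX21]{GX} A. Gao and M. Xie, \emph{The inverse Kazhdan--Lusztig polynomial of a matroid}, J. Combin. Theory Ser. B \textbf{151} (2021), 375--392.

\bibitem[Jan03]{Jan} J. C. Jantzen, \emph{Representations of algebraic groups}, second ed., Amer. Math. Soc., 2003.

\bibitem[JMW14]{JMW} D. Juteau, C. Mautner, and G. Williamson, \emph{Parity sheaves}, J. Amer. Math. Soc. \textbf{27} (2014), 1169--1212.

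\bibitem[KRS99]{KRS} W. Kook, V. Reiner, and D. Stanton, \emph{A convolution formula for the Tutte polynomial}, J. Combin. Theory Ser. B \textbf{76} (1999), 297--300.

\bibitem[Mau26]{Mau} C. Mautner, \emph{Flag space, matroidal Schur algebras and the Steinberg representation}, arXiv:2607.20779.

\bibitem[MO05]{MO} V. Mazorchuk and S. Ovsienko, \emph{A pairing in homology and the category of linear complexes of tilting modules for a quasi-hereditary algebra}, J. Math. Kyoto Univ. \textbf{45} (2005), 711--741.

\bibitem[PXY18]{PXY} N. Proudfoot, Y. Xu, and B. Young, \emph{The $Z$-polynomial of a matroid}, Electron. J. Combin. \textbf{25} (2018), arXiv:1706.05575.

\bibitem[Rou08]{Rou} R. Rouquier, \emph{$q$-Schur algebras and complex reflection groups}, Mosc. Math. J. \textbf{8} (2008), 119--158.

\bibitem[SV91]{SV} V. Schechtman and A. Varchenko, \emph{Arrangements of hyperplanes and Lie algebra homology}, Invent. Math. \textbf{106} (1991), 139--194.

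\end{thebibliography}
\end{document}
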